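\documentclass[a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Co}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathbf Q}
\newcommand{\1}{\mathbf 1}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The critical exponent for random complex potentials]{The critical exponent in eigenvalue bounds for Schr\"odinger operators with random complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

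\begin{abstract}
We study Schr\"odinger operators on $\R^d$, $d\ge2$, whose potential is a complex function in $L^q$ multiplied by independent signs or Gaussians on a grid of cubes. Cuenin and Merz bounded the eigenvalues in terms of the $L^q$ norm for $q<d+1$ and asked whether this is optimal. First we prove the bound at the critical exponent $q=d+1$, with a dependence on the size of the cubes which is sharp up to a logarithm. We then show that the bound fails for every $q>d+1$. Both proofs rest on Schatten estimates of the kind used to obtain maximal estimates for orthonormal systems.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Eigenvalue bounds for Schr\"odinger operators with complex potentials take the form
\begin{equation}\label{e:LS}
|z|^{1-\frac d{2q}}\lesssim\|V\|_{L^q(\R^d)}.
\end{equation}
Here $d\ge2$, the number $z\in\Co\setminus[0,\infty)$ is an eigenvalue of $-\Delta+V$, and the power of $|z|$ is dictated by scaling. Unless we say otherwise, implicit constants depend only on $d$. For real $V$, the Sobolev inequality gives \eqref{e:LS} for each $q>\frac d2$, with a constant depending on $q$. For complex $V$, eigenvalues may lie very close to the continuous spectrum, and the admissible range of $q$ becomes a question in Fourier restriction theory.

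Our interest is in how far this range improves when the potential is random. Given $h>0$, we call the cubes $Q=h(j+[0,1)^d)$, $j\in\Z^d$, \emph{cells}, and we set
\begin{equation}\label{e:model}
V_\omega=\sum_Q\omega_Q\1_QV.
\end{equation}
The $\omega_Q$ are independent, and either all uniform on $\{\pm1\}$ or all standard real Gaussians. Potentials of Anderson type are the special case in which $V$ is constant on each cell.

\subsection{Prior work on \eqref{e:LS}}
\subsubsection{Deterministic potentials}
Laptev and Safronov \cite{LS} conjectured \eqref{e:LS} for $\frac d2<q\le d$. Frank \cite{Frank} proved it for $\frac d2<q\le\frac{d+1}2$, using the resolvent estimates of Kenig--Ruiz--Sogge \cite{KRS}. B\"ogli and Cuenin \cite{BC} showed that this range cannot be enlarged. For small $\eta>0$, they found a potential of size $O(\eta)$, supported in a tube of dimensions comparable to $\eta^{-1}\times\eta^{-1/2}\times\dots\times\eta^{-1/2}$, for which $1+i\eta$ is an eigenvalue.

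\subsubsection{Random potentials}
Following Schlag--Shubin--Wolff \cite{SSW}, Bourgain \cite{B1,B2} showed in the setting of lattice scattering theory that randomness roughly halves the decay required of the potential. Cuenin and Merz carried this over to \eqref{e:LS}. We write $\langle t\rangle=2+|t|$.

\begin{theorem}[{\cite[Theorem 3]{CM}}]\label{t:CM}
Let $\frac d2<q<d+1$. There are $M_0,c>0$ such that, for $V\in L^q(\R^d)$, $h,\lambda>0$, $|\epsilon|\ll\lambda$ and $M\ge M_0$, the following holds outside an event of probability $e^{-cM^2}$. If $(\lambda+i\epsilon)^2$ is an eigenvalue of $-\Delta+V_\omega$, then
\[
\lambda^{2-\frac dq}\le M\langle h\lambda\rangle^{\frac d2}(\log\langle h\lambda\rangle)^2\|V\|_q.
\]
\end{theorem}

Eigenvalue sums are treated in \cite{CM2} and compact manifolds in \cite{CMS}. A recent account of the subject is \cite{Stef}.

\subsection{The critical exponent}
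Theorem \ref{t:CM} leaves two questions. The first is the case $q=d+1$. There the results of \cite{CM} require either a weight $\langle\lambda x\rangle^\delta$ in the norm, or support in a ball of radius $R$ together with a loss of $(\log\langle\lambda R\rangle)^{7/2}$.

The second is whether $d+1$ is the true threshold. The individual factors of the Born series admit no better estimate, but this says nothing about the eigenvalues themselves. Cuenin and Merz pose the optimality of their eigenvalue bounds as an open problem \cite[Section 1]{CM}. They recall a suggestion of Bourgain \cite{B2} that, after renormalising the self-energy, one might reach $q=4$ in two dimensions. We answer both questions for the model \eqref{e:model}.

Our proof of Lemma \ref{l:Schatten} follows work of Bez, Kinoshita and Shiraki \cite{BKS} on maximal estimates for orthonormal systems. Those authors pass to Schatten norms and decompose dyadically in both frequency and space. They use Bessel's inequality in the trace class and the kernel in the Hilbert--Schmidt class, and interpolate with operator norm bounds before summing. We apply this scheme to the resolvent. It produces a maximal-in-space estimate and a Schatten estimate, which are exactly the two inputs needed by the noncommutative Khintchine inequality. Moreover, the Schatten estimate shows that only a few orthonormal modes can be responsible for the logarithmic loss at $q=d+1$, so that these modes can be treated individually.

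\section{Main new results}

\subsection{The estimate at the critical exponent}
\begin{theorem}\label{t:main}
Let $d\ge2$, $h>0$, $M\ge1$ and $V\in L^{d+1}(\R^d)$. With probability at least $1-Ce^{-M^2}$, every eigenvalue $z\in\Co\setminus[0,\infty)$ of $-\Delta+V_\omega$ satisfies
\begin{equation}\label{e:main}
\lambda^{2-\frac d{d+1}}\le CM\langle h\lambda\rangle^{\frac12}(\log\langle h\lambda\rangle)^2\|V\|_{d+1},\qquad\lambda=|z|^{1/2}.
\end{equation}
Here $C$ depends only on $d$.
\end{theorem}

No weight or support condition is needed, and one exceptional event serves for all $z$. The power $\frac12$ of $\langle h\lambda\rangle$, which replaces the power $\frac d2$ in Theorem \ref{t:CM}, cannot be lowered. To see this, place the potential of \cite{BC} inside a single cell of side $h\sim\eta^{-1}$ and use random signs. With probability $\frac12$ the number $1+i\eta$ is an eigenvalue, while $\|V\|_{d+1}\lesssim\eta^{1/2}\sim h^{-1/2}$.

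\subsection{Failure above the critical exponent}
\begin{theorem}\label{t:fail}
Let $d\ge2$, $d+1<q<\infty$ and $h,E>0$. There are bounded, compactly supported potentials $V^\eta$ such that $\|V^\eta\|_q\to0$ as $\eta\to0$ and, for each $\delta>0$,
\[
\mathbb P\big(-\Delta+V^\eta_\omega\text{ has an eigenvalue $z$ with $\Im z>0$ and $|z-E|<\delta$}\big)\to1.
\]
\end{theorem}

Thus no estimate like \eqref{e:main} holds for $q>d+1$, whatever function of $h\lambda$ is allowed on the right, provided it is locally bounded. Cuenin and Merz state their question in terms of almost sure boundedness of the eigenvalues. In that form the answer is as follows.

\begin{corollary}\label{c:as}
Let $d\ge2$ and $h>0$.
\begin{enumerate}
\item[(i)] If $V\in L^{d+1}(\R^d)$, then almost surely the eigenvalues of $-\Delta+V_\omega$ in $\Co\setminus[0,\infty)$ form a bounded set.
\item[(ii)] If $d+1<q<\infty$, then there is $V\in L^q(\R^d)$ such that almost surely the non-real eigenvalues of $-\Delta+V_\omega$ accumulate at every point of $[0,\infty)$.
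\end{enumerate}
\end{corollary}

\begin{remark}
We do not know whether the logarithm in \eqref{e:main} is needed, and we do not consider eigenvalues embedded in $[0,\infty)$. The potentials in Theorem \ref{t:fail} are complex and are not constant on cells, so that theorem makes no claim about Bourgain's suggestion in its original self-adjoint setting.
\end{remark}

\section{Schatten estimates and outline of the proofs}

Put
\[
q_*=d+1,\qquad p_*=\frac{2(d+1)}{d-1},\qquad\text{so that}\qquad\frac1{p_*}+\frac1{q_*}=\frac12.
\]
Let $\Gamma=\{k\in\Co:\frac12\le|k|\le2,\ \Im k>0\}$ and $R_k=(-\Delta-k^2)^{-1}$. We denote Schatten classes by $\C^r$, and $\|\cdot\|$ is an operator norm or a Hilbert space norm. We use the Kato--Seiler--Simon inequality $\|Wa(D)\|_{\C^r}\le\|W\|_r\|a\|_r$ for $r\ge2$ \cite[Theorem 4.1]{Simon}. In particular,
\begin{equation}\label{e:KSS}
\|W(1-\Delta)^{-1/2}\|_{\C^r}\lesssim\|W\|_r\qquad(q_*\le r<\infty).
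\end{equation}

\subsection{The dyadic estimates}
Let $\|W\|_{(r)}$ be the $\ell^r$ norm of the sequence $(\|W\|_{L^2(j+[0,1)^d)})_{j\in\Z^d}$. Note that $\|W\|_{(r)}\le\|W\|_r$ for $r\ge2$. Fix $\varphi\in C_0^\infty(\R^d)$ equal to $1$ for $|\xi|\le3$. Since $\check\varphi$ is a Schwartz function,
\begin{equation}\label{e:PP}
\sum_{j\in\Z^d}\sup_{j+[0,1)^d}\big(|\varphi(D)f|^2+|\nabla\varphi(D)f|^2\big)\lesssim\|f\|_2^2.
\end{equation}

\begin{lemma}\label{l:Schatten}
Let $k\in\Gamma$ and $J=\log(2+1/\Im k)$, and let $S$ be a subset of a cube of side $H\ge1$. Then
\begin{align}
\big\|W|R_k|^{1/2}\big\|_{\C^{2q_*}}&\lesssim J\|W\|_{q_*},\label{e:crit}\\
\big\|W|R_k|^{1/2}\big\|_{\C^{4q_*}}&\lesssim(\Im k)^{-1/4}\|W\|_{(2q_*)}+\|W\|_{2q_*},\label{e:super}\\
\big\|\1_S|R_k|^{1/2}\big\|^2&\lesssim J\min\{H,|S|\}+\|\1_S(1-\Delta)^{-1}\1_S\|.\label{e:max}
\end{align}
In particular, $|R_k|^{1/2}$ maps $L^2$ to $L^{p_*}$ with norm $O(J)$.
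\end{lemma}

Estimate \eqref{e:crit} also follows from the Stein--Tomas inequality for orthonormal functions of Frank and Sabin \cite{FS}. The argument below follows \cite[Section 6]{BKS} and gives all three estimates together.

\begin{proof}
Let $j_*\ge3$ be the least integer with $2^{-j_*}\le\Im k$, so that $j_*\sim J$. Then
\begin{equation}\label{e:major}
\big||\xi|^2-k^2\big|^{-1}\lesssim(1+|\xi|^2)^{-1}+\sum_{j=3}^{j_*}a_j(\xi),\qquad a_j=2^j\1_{\{||\xi|-|k||\le2^{-j}\}}.
\end{equation}
Up to a constant, $a_j$ is an average of surface measures on spheres of radius comparable to $1$. Hence $|\check a_j(x)|\lesssim(1+|x|)^{-\frac{d-1}2}$, and the integral of $a_j$ over any ball of radius $t$ is $O(t^{d-1})$. Fix $\chi\in C_0^\infty$ equal to $1$ on the unit ball. The last property shows that
\begin{equation}\label{e:trunc}
\big\|(\chi(\cdot/t)\check a_j)^\wedge\big\|_\infty\lesssim t\qquad(t\ge1).
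\end{equation}

Now decompose in space. Write $a_j=\sum_{l=0}^ja_{j,l}$, where $\check a_{j,l}$ is $\check a_j$ multiplied by $\chi(x)$ if $l=0$, by $\chi(2^{-l}x)-\chi(2^{1-l}x)$ if $0<l<j$, and by $1-\chi(2^{1-j}x)$ if $l=j$. Then $\|a_{j,l}\|_\infty\lesssim2^l$ and $\|\check a_{j,l}\|_\infty\lesssim2^{-l(d-1)/2}$. The operators $T_{j,l}=\varphi(D)a_{j,l}(D)\varphi(D)$ sum over $l$ to $a_j(D)$. From \eqref{e:PP} and from the kernel bound, respectively,
\begin{align*}
\|W_1T_{j,l}W_2\|&\lesssim2^l\|W_1\|_{(\infty)}\|W_2\|_{(\infty)},\\
\|W_1T_{j,l}W_2\|_{\C^2}&\lesssim2^{-l(d-1)/2}\|W_1\|_{(2)}\|W_2\|_{(2)}.
\end{align*}
Complex interpolation gives
\[
\|WT_{j,l}\overline W\|_{\C^r}\lesssim2^{l(1-q_*/r)}\|W\|_{(r)}^2\qquad(2\le r<\infty).
\]
We have $\|W|R_k|^{1/2}\|_{\C^{2r}}^2=\|W|R_k|\overline W\|_{\C^r}$, and Schatten norms are monotone on positive operators. Summing over $l\le j\le j_*$ and using \eqref{e:KSS} and \eqref{e:major}, we obtain \eqref{e:crit} from $r=q_*$ and \eqref{e:super} from $r=2q_*$.

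For any orthonormal system $(f_i)_i$, Bessel's inequality gives the maximal-in-space estimate
\[
\sup_x\sum_i|a_j(D)^{1/2}f_i(x)|^2\le\int a_j\lesssim1.
\]
Thus $\|\1_Sa_j(D)\1_S\|_{\C^1}\lesssim|S|$. This operator is unchanged if $\check a_j$ is multiplied by $\chi(x/(dH))$, so its norm is also $O(H)$ by \eqref{e:trunc}. Summing in $j$ proves \eqref{e:max}. The last claim follows from \eqref{e:crit} and the converse of H\"older's inequality.
\end{proof}

\subsection{Further tools}
The uniform Sobolev inequality (\cite{KRS}; see \cite{Frank} for $d=2$) states that
\begin{equation}\label{e:KRS}
\|W_1R_kW_2\|\lesssim\|W_1\|_{q_*}\|W_2\|_{q_*}\qquad(k\in\Gamma).
\end{equation}
The convolution kernel $G_k$ of $R_k$ is given by a Hankel function. Uniformly for $k\in\Gamma$ it satisfies
\begin{equation}\label{e:kernel}
\begin{aligned}
|G_k|+|\nabla G_k|+|x|^{-1}|\partial_kG_k|&\lesssim|x|^{-\frac{d-1}2}&&(|x|\ge1),\\
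|G_k|+|\partial_kG_k|&\lesssim|x|^{1-d}&&(|x|\le1).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:Holder}
For $k,k'\in\Gamma$ we have $\|W(R_k-R_{k'})W\|_{\C^{q_*}}\lesssim|k-k'|^{1/2}(\|W\|_2^2+\|W\|_{q_*}^2)$.
\end{lemma}
\begin{proof}
The symbol of $(1-\varphi(D))(R_k-R_{k'})$ is $O(|k-k'|(1+|\xi|^2)^{-1})$, so \eqref{e:KSS} handles this part. By \eqref{e:kernel}, $|G_k-G_{k'}|\lesssim|k-k'|^{1/2}(1+|x|^{1-d}\1_{|x|\le1})$. Hence the kernel of $\varphi(D)(R_k-R_{k'})$ is $O(|k-k'|^{1/2})$, and we estimate this part in $\C^2$.
\end{proof}

The next lemma converts Lemma \ref{l:Schatten} into probabilistic information. The noncommutative Khintchine inequality has been applied to the Anderson model before; see \cite{BDH}.

\begin{lemma}\label{l:NCK}
Let $V$ be bounded and compactly supported, let $A$ and $B^*$ map Hilbert spaces boundedly into $L^2(\R^d)$, and let $m\ge2$. Then, with an absolute constant,
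\[
\big(\E\|BV_\omega A\|_{\C^m}^m\big)^{1/m}\lesssim\sqrt m\Big(\sup_Q\|B\1_{Q\cap\supp V}\|\,\|VA\|_{\C^m}+\sup_Q\|\1_{Q\cap\supp V}A\|\,\|BV\|_{\C^m}\Big).
\]
\end{lemma}
\begin{proof}
Let $X_Q=B\1_QVA$. The noncommutative Khintchine inequality \cite{LP,Buch} bounds the left side by
\[
C\sqrt m\Big(\Big\|\Big(\sum_QX_Q^*X_Q\Big)^{1/2}\Big\|_{\C^m}+\Big\|\Big(\sum_QX_QX_Q^*\Big)^{1/2}\Big\|_{\C^m}\Big).
\]
Now $\sum_QX_Q^*X_Q\le\sup_Q\|B\1_{Q\cap\supp V}\|^2A^*|V|^2A$, and the other sum is similar.
\end{proof}

We also use hypercontractivity \cite[Chapters 9 and 11]{OD}: a polynomial $Z$ in $\omega$ of degree $\nu\le2$ satisfies $(\E|Z|^m)^{1/m}\lesssim m^{\nu/2}(\E|Z|^2)^{1/2}$ for $m\ge2$. If $Z=\sum_{Q,Q'}\omega_Q\omega_{Q'}c_{QQ'}$ has coefficients in a Hilbert space, a direct calculation gives
\begin{equation}\label{e:var}
\E Z=\sum_Qc_{QQ},\qquad\E\|Z-\E Z\|^2\le2\sum_{Q,Q'}\|c_{QQ'}\|^2.
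\end{equation}

Finally, let $q_*\le q<\infty$ and $V\in L^q$. Set $K_V(z)=(-\Delta-z)^{-1/2}V(-\Delta-z)^{-1/2}$. This compact operator is analytic in $z\in\Co\setminus[0,\infty)$, and $z$ is an eigenvalue of $-\Delta+V$ exactly when $1+K_V(z)$ is not invertible. Such $z$ form a discrete set. For open $O\subset\Co\setminus[0,\infty)$, let $\mathcal E(O)$ be the set of $V\in L^q$ for which there is an eigenvalue in $O$. The following stability property is standard (compare \cite{Bogli}).

\begin{lemma}\label{l:stable}
The set $\mathcal E(O)$ is open in $L^q$. If $V\in\mathcal E(O)$ and $W\in L^q$, then $V+W(\cdot-y)\in\mathcal E(O)$ for all large $|y|$.
\end{lemma}
\begin{proof}
Let $z_0\in O$ be an eigenvalue for $V$. Suppose either that $\|W_i\|_q\to0$, or that $W_i=W(\cdot-y_i)$ with $|y_i|\to\infty$. In both cases $K_{W_i}\to0$ strongly, so $\|K_{W_i}K_V\|\to0$ locally uniformly in $z$. Choose a small circle about $z_0$ on which $1+K_V$ and $1+K_{W_i}$ have uniformly bounded inverses for large $i$. The same then holds for
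\[
1+K_{V+W_i}=(1+K_{W_i})(1+K_V)-K_{W_i}K_V.
\]
If this operator were invertible inside the circle for infinitely many $i$, the maximum principle would bound its inverse at $z_0$. This is impossible, since $(1+K_{V+W_i}(z_0))g=K_{W_i}(z_0)g\to0$ for $g\in\ker(1+K_V(z_0))$.
\end{proof}

\subsection{Outline of the proofs}
For this informal description take $h=1$, and let $K=R_k^{1/2}V_\omega R_k^{1/2}$. Lemmas \ref{l:Schatten} and \ref{l:NCK} bound $\|K\|$ by $\|V\|_{q_*}$ times a power of $J$. An estimate of this type is the basis of \cite{B2,CM}, and the power of $J$ is what obstructs the endpoint.

By \eqref{e:crit}, the operator $V|R_k|^{1/2}$ has norm $J^{-C}$ once we remove a subspace of dimension $J^{C'}$. Let $\Pi$ project onto this subspace. Then $\Pi^\perp K\Pi^\perp$ is small. If $V$ is spread over many cells, $\Pi K\Pi$ is small too, because it has few entries and each has small variance. The off-diagonal blocks need not be small. However, their product is essentially $\Pi K^2\Pi$, which concentrates around its mean. That mean involves $V^2\in L^{q_*/2}$, and is controlled without loss by \eqref{e:KRS}. To handle a general $V$ we run this argument on all scales at once.

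The same mean, which is the self-energy mentioned in \cite{B2}, produces the counterexample. We choose $V$ so that the self-energy imitates the potential of \cite{BC}.

\section{Proof of Theorem \ref{t:main}}

\subsection{Reduction to unit energy}
\begin{proposition}\label{p:unit}
There is $c_0>0$, depending only on $d$, with the following property. Suppose that $M\ge1$ and $M\langle h\rangle^{1/2}(\log\langle h\rangle)^2\|V\|_{q_*}\le c_0$. Then, with probability at least $1-e^{-M^2}$, the operator $-\Delta+V_\omega$ has no eigenvalue $k^2$ with $k$ in the interior of $\Gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}, assuming Proposition \ref{p:unit}]
Suppose $V\ne0$. For $\lambda\in2^\Z$ put
\[
M_\lambda=\frac{c_0\lambda^{2-d/q_*}}{\langle h\lambda\rangle^{1/2}(\log\langle h\lambda\rangle)^2\|V\|_{q_*}}.
\]
If $M_\lambda\ge M$, we apply the proposition to $\lambda^{-2}V(\cdot/\lambda)$, with cells of side $h\lambda$ and with $M_\lambda$ in place of $M$. This excludes eigenvalues with $\frac\lambda2<|z|^{1/2}<2\lambda$ outside an event of probability $e^{-M_\lambda^2}$. Since $2-d/q_*>1$, we have $M_{t\lambda}\gtrsim t^{1/4}M_\lambda$ for $t\ge1$. These probabilities therefore sum to $O(e^{-M^2})$. Any remaining eigenvalue has $|z|^{1/2}\sim\lambda$ for some $\lambda$ with $M_\lambda<M$, which is \eqref{e:main}.
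\end{proof}

By truncation, Lemma \ref{l:stable} and Fatou's lemma, it is enough to prove Proposition \ref{p:unit} for bounded, compactly supported potentials. We write the potential as $\varepsilon V$ with $\|V\|_{q_*}=1$, and set
\[
H=h\lceil2/h\rceil\in[2,\langle h\rangle],\qquad L=\log H,\qquad\theta=\varepsilon MH^{1/2}L^2\le c_0\le1.
\]
The cubes $\Q_j=H(j+[0,1)^d)$ will be called \emph{boxes}. Each is a union of cells. For an operator $F$ with values in $L^2(\R^d)$ we write $[F]=\sup_j\|\1_{\Q_j}F\|$.

\subsection{Preparation: a factorisation of the resolvent}
Let $b=6(d+4)$ and $N_n=H^{b^{n+1}}$. Call a box \emph{$n$-heavy} if the integral of $|V|^{q_*}$ over it exceeds $1/N_n$. There are at most $N_n$ such boxes. Let $\Omega_{-1}=\emptyset$. For $n\ge0$, let $\Omega_n$ be the union of all boxes lying within distance $N_n$ of $\Omega_{n-1}$, of the origin, or of an $n$-heavy box. These sets exhaust $\R^d$, and
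\begin{equation}\label{e:levels}
|\Omega_n|\le N_n^{d+2},\qquad\dist(\Omega_{n-1},\Omega_n^c)\ge N_n,\qquad\|V\|_{L^{q_*}(\Q_j)}\le N_n^{-1/q_*}\ \text{ if }\Q_j\not\subset\Omega_n.
\end{equation}
The first bound follows by induction from $|\Omega_n|\le(|\Omega_{n-1}|+1+N_n)(5N_n)^d$. Put $P_{\le n}=\1_{\Omega_n}$ and $P_n=P_{\le n}-P_{\le n-1}$, both being zero for $n<0$.

Let $\delta_n=N_n^{-2d-6}$. Choose a set of $O(\delta_n^{-2})$ points of $\Gamma$ with imaginary part at least $\delta_n$, and assign to each $k\in\Gamma$ one of them, $k_n$, with $|k-k_n|\lesssim\delta_n$. Moving the energy off the real axis in this way plays the role of the smoothing of the resolvent in \cite{B1,CM}.

\begin{lemma}\label{l:factor}
For $k\in\Gamma$ and $n\ge0$ there are a Hilbert space $\mathcal H_n$ and bounded operators
\[
A_n=A_n'+A_n'':\mathcal H_n\to L^2,\qquad B_n=B_n'+B_n'':L^2\to\mathcal H_n,
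\]
depending on $k$ only through $k_{n-1}$ and $k_n$, such that
\begin{equation}\label{e:tele}
\sum_{n=0}^NA_nB_n=P_{\le N}R_{k_N}P_{\le N}\qquad(N\ge0).
\end{equation}
Moreover, if $(F',F'')$ is either $(A_n',A_n'')$ or $(B_n'^*,B_n''^*)$, then $F'=(P_{n-1}+P_n)F'$, $F''=P_{\le n}F''$, and
\begin{gather}
[F']\lesssim(HLb^n)^{1/2},\qquad\|VF'\|_{\C^{2q_*}}+\|F'\|_{\mathcal H_n\to L^{p_*}}\lesssim Lb^n,\label{e:big}\\
[F'']+\|VF''\|_{\C^{2q_*}}\lesssim H^{-b^n/24}.\label{e:small}
\end{gather}
\end{lemma}

\begin{proof}
With $R=R_{k_n}$, the $n$th increment of the right side of \eqref{e:tele} is the sum of
\[
P_nR(P_{n-1}+P_n),\quad P_{n-1}RP_n,\quad P_{\le n-2}RP_n,\quad P_nRP_{\le n-2},\quad P_{\le n-1}(R-R_{k_{n-1}})P_{\le n-1}.
\]
We factor each of these through a copy of $L^2$, and let $\mathcal H_n$ be the direct sum of the five copies. The first two terms give $A_n',B_n'$ and the last three give $A_n'',B_n''$.

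For the first two terms write $R=|R|^{1/2}\cdot U|R|^{1/2}$, where $U$ is a unitary Fourier multiplier. Since $\log(1/\delta_n)\lesssim Lb^n$, Lemma \ref{l:Schatten} gives \eqref{e:big}.

For the third term we may suppose $n\ge2$. Take a smooth function $\chi$, equal to $1$ on $\Omega_{n-2}$ and supported in its unit neighbourhood, whose derivatives up to order two are $O(1)$. Then
\[
P_{\le n-2}RP_n=P_{\le n-2}(1-\Delta)^{-1}\cdot Y,\qquad Y=(1-\Delta)\chi RP_n.
\]
Functions in the range of $RP_n$ solve the Helmholtz equation on $\supp\chi$. By \eqref{e:kernel} and \eqref{e:levels}, the kernel of $Y$ is therefore $O(|x-y|^{-\frac{d-1}2})$, and it vanishes unless $x\in\supp\chi$ and $|x-y|\ge N_{n-1}/2$. H\"older's inequality gives
\[
\|YW\|_{\C^2}^2\lesssim N_{n-2}^{d+2}\|W\|_{q_*}^2\Big(\int_{|y|\ge N_{n-1}/2}|y|^{-d-1}\,dy\Big)^{\frac{d-1}{d+1}}\lesssim N_{n-2}^{d+2}N_{n-1}^{-1/3}\|W\|_{q_*}^2.
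\]
Take $W=V$ and $W=\1_{\Q_j}$, and use $\|\1_{\Q_j}\|_{q_*}\le H\le N_{n-2}$ and the choice of $b$. We obtain $[Y^*]+\|VY^*\|_{\C^2}\lesssim N_{n-1}^{-1/12}$. For the factor $P_{\le n-2}(1-\Delta)^{-1}$, the left side of \eqref{e:small} is $O(1)$ by \eqref{e:KSS}. Multiplying this factor by $N_{n-1}^{-1/24}=H^{-b^n/24}$, and dividing $Y$ by the same number, gives \eqref{e:small}. The fourth term is the transpose of the third.

Call the fifth term $T$, and let $\sigma=(1+|V|)P_{\le n-1}$. Lemma \ref{l:Holder} gives
\[
\|\sigma T\sigma\|_{\C^{q_*}}\lesssim\delta_{n-1}^{1/2}N_{n-1}^{d+2}=N_{n-1}^{-1}.
\]
By the polar decomposition, $\sigma T\sigma=X_1X_2$ with $\|X_i\|_{\C^{2q_*}}\lesssim N_{n-1}^{-1/2}$. The factors $(1+|V|)^{-1}P_{\le n-1}X_1$ and $X_2P_{\le n-1}(1+|V|)^{-1}$ have product $T$ and satisfy \eqref{e:small}.
\end{proof}

We now isolate the large modes. Let $n_0\ge2$ be an integer, depending only on $d$, which is fixed in the next subsection. For $n<n_0$ put $\Pi_n=0$. For $n\ge n_0$ let $\Pi_n$ be the spectral projection of
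\[
A_n^*|V|^2A_n+B_n|V|^2B_n^*
\]
onto $(L^2b^{-40n},\infty)$. The $\C^{q_*}$ norm of this operator is $O(L^2b^{2n})$. Hence, for all $n\ge0$,
\begin{equation}\label{e:Pi}
\operatorname{rank}\Pi_n\lesssim b^{42q_*n},\qquad\|VA_n\Pi_n^\perp\|+\|\Pi_n^\perp B_nV\|\lesssim Lb^{-20n}.
\end{equation}

Finally, let $\D_k=\sum_Q\1_QR_k\1_Q$, so that $\E[V_\omega R_kV_\omega]=V\D_kV$. Lemma \ref{l:Holder} with $W=\1_{\Q_j}$, followed by \eqref{e:max} at the point $k_0$, gives
\begin{equation}\label{e:D}
\|\D_k-\D_{k_n}\|\lesssim H^d\delta_n^{1/2}\le N_n^{-3},\qquad\|\D_k\|\lesssim HL.
\end{equation}

\subsection{The probabilistic estimates}
Let $\Pi=\bigoplus_n\Pi_n$, and define operator matrices $K$ and $\Lambda$ by
\[
K_{in}=\varepsilon B_iV_\omega A_n,\qquad\Lambda_{in}=\varepsilon^2B_iV\D_kVA_n.
\]
Throughout, $\mu=\max\{i,n\}$. We call a matrix $T$ \emph{negligible} if $\|T_{in}\|\lesssim\theta b^{-8\mu}$.

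\begin{lemma}\label{l:prob}
With probability at least $1-e^{-M^2}$, the following statements hold for all $k\in\Gamma$.
\begin{enumerate}
\item[(a)] We have $\|K_{in}\|\lesssim\theta b^{2\mu}$ for all $i,n$, and $\|K_{in}\|\lesssim\theta b^{-8\mu}$ if $|i-n|\ge2$.
\item[(b)] The matrices $\Pi^\perp K\Pi^\perp$, $\Pi K\Pi$ and $\Pi(K^2-\Lambda)\Pi$ are negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix orthonormal bases for the ranges of the $\Pi_n$. For each pair $(i,n)$, the random variables used below depend on $k$ only through $k_0,\dots,k_{\mu+1}$. As $k$ and the basis vectors vary, there are at most $\exp(CLb^\mu)$ of them. Put
\[
m=C_1M^2Lb^\mu.
\]
A random variable exceeds $e$ times its $L^m$ norm in absolute value with probability at most $e^{-m}$. If $C_1$ is large, then $m\ge4q_*$, and the union of all these events has probability at most $e^{-M^2}$. It therefore suffices to estimate $L^m$ norms. We shall use repeatedly that $(Lb^\mu)^CH^{-cb^\mu}\lesssim1$ for fixed $C,c>0$.

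\emph{Proof of} (a). Lemmas \ref{l:NCK} and \ref{l:factor} give
\[
\|K_{in}\|\lesssim\varepsilon\sqrt m\,(HLb^\mu)^{1/2}Lb^\mu\lesssim\theta b^{2\mu}.
\]
If $i\ge n+2$, the support properties give $B_i'V_\omega A_n=0$. Only $B_i''$ contributes, and by \eqref{e:small} we gain a factor $H^{-b^\mu/24}$. The case $n\ge i+2$ is symmetric.

\emph{The matrix $\Pi^\perp K\Pi^\perp$.} By (a) we may assume $|i-n|\le1$. From \eqref{e:Pi} and Lemma \ref{l:factor},
\[
\|VA_n\Pi_n^\perp\|_{\C^{4q_*}}\le\|VA_n\Pi_n^\perp\|^{1/2}\|VA_n\|_{\C^{2q_*}}^{1/2}\lesssim Lb^{-9n},
\]
and similarly for $\Pi_i^\perp B_iV$. Lemma \ref{l:NCK} now gives
\[
\|\Pi_i^\perp K_{in}\Pi_n^\perp\|\lesssim\varepsilon\sqrt m\,(HLb^\mu)^{1/2}Lb^{-9\mu}\lesssim\theta b^{-8\mu}.
\]

\emph{Two variance estimates.} For the other two matrices we may assume $i,n\ge n_0$. Take unit vectors $\phi\in\mathcal H_n$ and $\phi'\in\mathcal H_i$, and put
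\[
\psi=A_n\phi,\qquad\psi'=B_i^*\phi',\qquad\alpha_j=\|V\psi\|_{L^2(\Q_j)}^2,\qquad\alpha_j'=\|V\psi'\|_{L^2(\Q_j)}^2.
\]
The function $A_n'\phi$ vanishes on $\Omega_{n-2}$. By H\"older's inequality, \eqref{e:levels}, \eqref{e:big} and \eqref{e:small},
\[
\|\alpha\|_{\ell^1}\lesssim(Lb^n)^2,\qquad\|\alpha\|_{\ell^\infty}\lesssim(Lb^n)^2N_{n-2}^{-2/q_*}+H^{-b^n/12}.
\]
Let $r=\frac{d+1}d$, so that $1<r\le q_*/2$. Interpolating, we find
\begin{equation}\label{e:alpha}
\|\alpha\|_{\ell^r}\lesssim(Lb^n)^2H^{-cb^n},
\end{equation}
where $c>0$ depends only on $d$. The same bounds hold for $\alpha'$ with $i$ in place of $n$. We allow $c$ to decrease from line to line; it does not depend on $n_0$.

For $|i-n|\le1$ consider $Z_1=\int V_\omega\psi\overline{\psi'}$. Since $\|f\|_{L^2(\Q_j)}\le H\|f\|_{L^{p_*}(\Q_j)}$, we have
\begin{align*}
\E|Z_1|^2\le\sum_j\alpha_j\|\psi'\|_{L^2(\Q_j)}^2&\lesssim H^2\|\alpha\|_{\ell^{q_*/2}}\|B_i'^*\phi'\|_{p_*}^2+\|\alpha\|_{\ell^1}[B_i''^*]^2\\
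&\lesssim H^2(Lb^\mu)^4H^{-cb^\mu}.
\end{align*}
For arbitrary $i,n\ge n_0$ consider $Z_2=\int\overline{\psi'}V_\omega R_{k_{\mu+1}}(V_\omega\psi)$. By \eqref{e:kernel} and Schur's test,
\[
\|\1_{\Q_j}R_{k_{\mu+1}}\1_{\Q_{j'}}\|\lesssim H^d(1+|j-j'|)^{-1/2}.
\]
We use \eqref{e:var} and group the cells into boxes. As $(1+|j|)^{-1}\in\ell^{r'}(\Z^d)$, applying \eqref{e:alpha} to the sequence with index $\mu$ gives
\[
\E|Z_2-\E Z_2|^2\lesssim H^{2d}\sum_{j,j'}\frac{\alpha_j'\alpha_{j'}}{1+|j-j'|}\lesssim H^{2d}(Lb^\mu)^4H^{-cb^\mu}.
\]
We now fix $n_0$ so that $cb^{n_0}\ge4d$. Then both variances are $O(H^{-cb^\mu/4})$. By hypercontractivity, we may assume for all our basis vectors that
\begin{equation}\label{e:entries}
\varepsilon|Z_1|+\varepsilon^2|Z_2-\E Z_2|\lesssim\theta H^{-cb^\mu/16}.
\end{equation}

\emph{The matrices $\Pi K\Pi$ and $\Pi(K^2-\Lambda)\Pi$.} The entries of $\Pi_iK_{in}\Pi_n$ are the numbers $\varepsilon Z_1$. Hence \eqref{e:entries}, the rank bound in \eqref{e:Pi}, and (a) show that $\Pi K\Pi$ is negligible. Next, \eqref{e:tele} gives
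\[
(K^2)_{in}=\varepsilon^2B_iV_\omega R_{k_{\mu+1}}V_\omega A_n+\sum_{l\ge\mu+2}K_{il}K_{ln}.
\]
The last sum is negligible by (a). Between $\Pi_i$ and $\Pi_n$, the first term has entries $\varepsilon^2Z_2$. By \eqref{e:entries} and \eqref{e:Pi}, it differs negligibly from its mean $\varepsilon^2\Pi_iB_iV\D_{k_{\mu+1}}VA_n\Pi_n$. By \eqref{e:D}, this mean differs negligibly from $\Pi_i\Lambda_{in}\Pi_n$.
\end{proof}

\subsection{Proof of Proposition \ref{p:unit}}
We work on the event of Lemma \ref{l:prob}. For $g=(g_n)_n$ with $g_n\in\mathcal H_n$, let $\|g\|_{[s]}=\sum_nb^{sn}\|g_n\|$. Summing geometric series, we obtain
\begin{equation}\label{e:maps}
\|Kg\|_{[s]}\lesssim\theta\|g\|_{[s+2]}\quad(|s|\le4),\qquad\|Tg\|_{[4]}\lesssim\theta\|g\|_{[-4]}\quad\text{for negligible }T.
\end{equation}
Write $Ag=\sum_nA_ng_n$ and $Bf=(B_nf)_n$. Lemma \ref{l:factor} gives
\begin{equation}\label{e:AB}
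\|VAg\|_2\lesssim L\|g\|_{[1]},\qquad\|BVf\|_{[-2]}\lesssim L\|f\|_2.
\end{equation}
Since $V$ has compact support, $VA_n'=0$ and $B_n'V=0$ for large $n$. By \eqref{e:small}, all the series below therefore converge absolutely. Letting $N\to\infty$ in \eqref{e:tele} gives $VABV=VR_kV$.

Suppose $(-\Delta+\varepsilon V_\omega)u=k^2u$ with $k\in\Gamma$. Then $u=-\varepsilon R_kV_\omega u$. The sequence $g=\varepsilon BV_\omega u$ has finite norm $\|g\|_{[s]}$ for every $s$, and
\[
Vu=-VAg,\qquad g=-Kg.
\]
We shall show that $g=0$. Put $g^+=\Pi g$ and $g^-=\Pi^\perp g$. Then
\begin{equation}\label{e:minus}
g^-=-\Pi^\perp Kg^+-\Pi^\perp K\Pi^\perp g.
\end{equation}
Substituting this into $g^+=-\Pi K\Pi g-\Pi Kg^-$, we get
\begin{equation}\label{e:plus}
g^+=\Pi\Lambda g^++w,
\end{equation}
where
\[
w=\Pi(K^2-\Lambda)\Pi g-\Pi K\Pi g+\Pi K\big(\Pi^\perp K\Pi^\perp-\Pi K\Pi\big)g.
\]
Lemma \ref{l:prob}(b) and \eqref{e:maps} give $\|w\|_{[2]}\lesssim\theta\|g\|_{[-4]}$.

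Let $y=VAg^+\in L^2$, so that $\Lambda g^+=\varepsilon^2BV\D_ky$. Applying $VA$ to \eqref{e:plus} yields
\[
y=\varepsilon^2(VA\Pi BV)\D_ky+VAw.
\]
By \eqref{e:KRS} and \eqref{e:Pi},
\[
\|VA\Pi BV\|\le\|VR_kV\|+\sum_n\|VA_n\Pi_n^\perp\|\,\|\Pi_n^\perp B_nV\|\lesssim L^2.
\]
In view of \eqref{e:D}, the operator $\varepsilon^2(VA\Pi BV)\D_k$ has norm $O(\varepsilon^2HL^3)=O(\theta^2)$. If $c_0$ is small, it follows from \eqref{e:AB} that $\|y\|_2\lesssim L\|w\|_{[1]}$. Returning to \eqref{e:plus} and using \eqref{e:AB} again,
\[
\|g^+\|_{[-2]}\lesssim\varepsilon^2HL^2\|y\|_2+\|w\|_{[-2]}\lesssim\|w\|_{[2]}\lesssim\theta\|g\|_{[-4]}.
\]
Finally, \eqref{e:minus} and \eqref{e:maps} give $\|g^-\|_{[-4]}\lesssim\theta\|g^+\|_{[-2]}+\theta\|g\|_{[-4]}$. Altogether $\|g\|_{[-4]}\lesssim\theta\|g\|_{[-4]}$, so $g=0$ if $c_0$ is small. Then $Vu=0$, and hence $u=0$. \qed

\section{On the optimality of the exponent}

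\subsection{Proof of Corollary \ref{c:as}}
Part (i) follows from Theorem \ref{t:main} by letting $M\to\infty$, since the left side of \eqref{e:main} grows faster in $\lambda$ than the right side.

For (ii) we assume Theorem \ref{t:fail} and use a sparse construction like that of B\"ogli \cite{Bogli}. Let $(E_j)_j$ be dense in $(0,\infty)$, and let $O_j=\{z:\Im z>0,\ |z-E_j|<1/j\}$. We construct bounded, compactly supported potentials $U_j$ and numbers $\tau_j>0$, starting from $U_0=0$ and $\tau_0=1$.

By Theorem \ref{t:fail} there is $V_j$ with $\|V_j\|_q\le2^{-j}$ such that, with probability at least $1-2^{-j}$,
\begin{equation}\label{e:piece}
(V_j)_\omega\in\mathcal E(O_j)\qquad\text{and}\qquad\|(V_j)_\omega\|_q\le2^{-j}\min_{i<j}\tau_i.
\end{equation}
For large $y\in h\Z^d$, the potentials $U_{j-1}$ and $V_j(\cdot-y)$ occupy different cells. Their randomisations are then independent, and translation by $y$ does not change the law of the variables involved. By Lemma \ref{l:stable} and Fatou's lemma, we can choose $y$ so that $U_j=U_{j-1}+V_j(\cdot-y)$ satisfies $(U_j)_\omega\in\mathcal E(O_j)$ with probability at least $1-2^{1-j}$. As $\mathcal E(O_j)$ is open, there is $\tau_j>0$ such that, with probability at least $1-2^{2-j}$, it contains the ball of radius $\tau_j$ about $(U_j)_\omega$.

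Let $V=\lim_jU_j$ in $L^q$. By \eqref{e:piece} and the Borel--Cantelli lemma, almost surely $\|V_\omega-(U_j)_\omega\|_q<\tau_j$ and $V_\omega\in\mathcal E(O_j)$ for all large $j$. \qed

\subsection{Proof of Theorem \ref{t:fail}}
By scaling we may take $E=1$. Constants may now depend on $h$ and $q$. Let $\eta$ be small and put
\[
k_\eta=1+i\eta,\qquad R=R_{k_\eta},\qquad\rho=\eta^\gamma,\qquad\text{where}\quad0<\gamma<\min\Big\{\frac1{16d},\frac1{2d}\Big(1-\frac{q_*}q\Big)\Big\}.
\]

\subsection*{The potential}
Let $X$ be the set of centres $x$ of cells with $|x_1|\le\frac12\eta^{-1}$ and $|x'|\le\frac12\eta^{-1/2}$. Then $\#X\sim\eta^{-q_*/2}$. Let $B_x$ be the ball of radius $\rho$ about $x$, and let $e_x=|B_x|^{-1}\1_{B_x}$. Consider the symmetric matrix
\[
\mathbf G_{xy}=\int e_x\,Re_y\qquad(x,y\in X),
\]
and let $\kappa$ be the common value of its diagonal entries. Near the origin, the kernels of $R$ and $(1-\Delta)^{-1}$ are asymptotic to the fundamental solution of $-\Delta$. Hence $|\kappa|\sim\rho^{2-d}$ if $d\ge3$, and $|\kappa|\sim\log(1/\rho)$ if $d=2$. In both cases $|\kappa|\gtrsim\log(1/\eta)$, and Schur's test gives
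\begin{equation}\label{e:ball}
\|\1_{B_x}R\1_{B_x}\|+\|\1_{B_x}(1-\Delta)^{-1}\1_{B_x}\|\lesssim\rho^d|\kappa|\lesssim1.
\end{equation}

We adapt the construction of \cite{BC} to this matrix. The real symmetric matrix $\Im\mathbf G$ has quadratic form
\[
a\mapsto(2\pi)^{-d}\int\frac{2\eta}{||\xi|^2-k_\eta^2|^2}\Big|\sum_xa_x\widehat{e_x}(\xi)\Big|^2d\xi.
\]
Take $a_x=e^{ix_1}$ and restrict the integral to the set where $|\xi_1-1|\le\eta$ and $|\xi'|\le\eta^{1/2}$. This set has measure $\sim1/\#X$. On it, the fraction is $\gtrsim1/\eta$ and the sum has modulus $\gtrsim\#X$. Hence $\Im\mathbf G$ has an eigenvalue $t\gtrsim1/\eta$.

Let $\phi\ne0$ be a real eigenvector for $t$, and let $w=\mathbf G\phi$. Then $|w_x|\ge|\Im w_x|=t|\phi_x|$. We can therefore choose $v_x\in\Co$ with
\begin{equation}\label{e:v}
\kappa v_x^2w_x=\phi_x,\qquad|\kappa v_x^2|\lesssim\eta.
\end{equation}
Define $V=V^\eta=\sum_xv_xe_x$. Then
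\begin{equation}\label{e:Vnorms}
\|V\|_r\lesssim\rho^{-d}\eta^{\frac12(1-q_*/r)}\quad(2\le r\le\infty),\qquad\|V\|_{(2q_*)}\lesssim(\rho^d|\kappa|)^{-1/2}\eta^{1/4}.
\end{equation}
In particular, $\|V\|_q\to0$ by the choice of $\gamma$.

\subsection*{A Schatten bound without logarithms}
Let $K(k)=R_k^{1/2}V_\omega R_k^{1/2}$ and $m=4q_*$. Suppose $k\in\Gamma$ and $\Im k\ge\eta/4$. By \eqref{e:max} and \eqref{e:ball},
\begin{equation}\label{e:locball}
\big\|\1_{B_x}|R_k|^{1/2}\big\|^2\lesssim\rho^d\log(1/\eta)+\rho^d|\kappa|\lesssim\rho^d|\kappa|.
\end{equation}
Lemma \ref{l:NCK}, \eqref{e:super} and \eqref{e:Vnorms} now give
\begin{equation}\label{e:Kbound}
\E\|K(k)\|_{\C^m}\lesssim(\eta/\Im k)^{1/4}+\rho^{-d}\eta^{1/4}.
\end{equation}
The last term tends to zero with $\eta$.

\subsection*{A quasimode}
Write $T=R^{1/2}$ and $K=K(k_\eta)$. Let
\[
g=T\sum_x\phi_xe_x\ne0,\qquad\psi=Tg,
\]
so that $\int e_x\psi=w_x$. We claim that
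\begin{equation}\label{e:quasi}
\frac{\|K^2g-g\|}{\|g\|}\to0\qquad\text{and}\qquad\frac{\langle g,Kg\rangle}{\|g\|^2}\to0\qquad\text{in probability.}
\end{equation}

We start with the mean of $K^2g$. Let $\|\cdot\|_x$ be the norm of $L^2(e_x(y)\,dy)$. For $g'\in L^2$ put $\psi'=Tg'$ and $w_x'=\int e_x\psi'$. We have $\|\psi'\|_2\lesssim\eta^{-1/2}\|g'\|$ and $\|(1-\varphi(D))\psi'\|_2\lesssim\|g'\|$. Using \eqref{e:PP} and $\eta\le\rho^{d+2}$, we obtain
\begin{equation}\label{e:osc}
\sum_x\|\psi'\|_x^2\lesssim\eta^{-1}\|g'\|^2,\qquad\sum_x\|\psi'-w_x'\|_x^2\lesssim\rho^2\eta^{-1}\|g'\|^2.
\end{equation}
The same bounds hold for $\psi$, $w$ and $g$. The bilinear form $\mathcal B_x(f_1,f_2)=\int e_xf_1R(e_xf_2)$ satisfies $\mathcal B_x(1,1)=\kappa$. By \eqref{e:ball}, it also satisfies $|\mathcal B_x(f_1,f_2)|\lesssim|\kappa|\|f_1\|_x\|f_2\|_x$. Since the symbol of $T$ is even, \eqref{e:v} gives
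\[
\int g'\,(\E K^2g-g)=\sum_xv_x^2\big(\mathcal B_x(\psi',\psi)-\mathcal B_x(w_x',w_x)\big).
\]
By \eqref{e:v}, \eqref{e:osc} and the Cauchy--Schwarz inequality, the right side is $O(\rho\|g\|\|g'\|)$. Thus $\|\E K^2g-g\|\lesssim\rho\|g\|$.

For the fluctuation we use \eqref{e:var}, \eqref{e:kernel}, \eqref{e:ball} and \eqref{e:locball}. Since $\sum_{x\in X}(1+|x-y|)^{1-d}\lesssim(\#X)^{1/d}\lesssim\eta^{-3/4}$, we find
\begin{align*}
\E\|K^2g-\E K^2g\|^2&\le2\sum_{x,y}\|T\1_{B_x}VR\1_{B_y}V\psi\|^2\\
&\lesssim\|V\|_\infty^4\,\eta^{-3/4}\|\psi\|_2^2\lesssim\rho^{-4d}\eta^{1/4}\|g\|^2.
\end{align*}
This proves the first part of \eqref{e:quasi}.

For the second part, let $a_x=\|\psi\|_{L^2(B_x)}+\|T^*g\|_{L^2(B_x)}$. Then $\|a\|_{\ell^2}\lesssim\eta^{-1/2}\|g\|$. Since $p_*\le6$, Lemma \ref{l:Schatten} gives $\|a\|_{\ell^6}\lesssim\log(1/\eta)\|g\|$. Therefore
\[
\E|\langle g,Kg\rangle|^2\le\|V\|_\infty^2\sum_xa_x^4\le\|V\|_\infty^2\|a\|_{\ell^2}\|a\|_{\ell^6}^3\lesssim\rho^{-2d}\eta^{1/2}\log^3(1/\eta)\|g\|^4,
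\]
and \eqref{e:quasi} follows.

Let $u=(1-K)g$. By \eqref{e:quasi}, with probability tending to $1$ we have $\|u\|\ge\frac12\|g\|$. Also $(1+K)u=g-K^2g$. Subtracting from $K$ the rank-one operator which sends $u$ to $(1+K)u$ and vanishes on $u^\perp$, we obtain an operator $K'$ such that
\begin{equation}\label{e:rankone}
1+K'\text{ is not invertible},\qquad\|K-K'\|_{\C^m}\to0\text{ in probability}.
\end{equation}

\subsection*{From the quasimode to an eigenvalue}
The last step is in the spirit of Tang--Zworski \cite{TZ}. The regularised determinant $\det_m(1+K)$ is analytic in $K\in\C^m$, and is bounded and Lipschitz on bounded sets. It equals $1$ at $K=0$ and vanishes exactly when $1+K$ is not invertible \cite[Chapter 9]{Simon}. Put $F(\zeta)=\det_m(1+K(1+\eta\zeta))$, and fix $\delta>0$.

By \eqref{e:Kbound} we can choose $A>2$, depending on $\delta$, such that $|F(iA)|\ge\frac12$ with probability at least $1-\delta$ for all small $\eta$. Let $\mathbb D$ be the disc $|\zeta-iA|<A-\frac12$, which contains $i$. Apply Cauchy's formula on the circle $|\zeta-iA|=A-\frac14$ together with \eqref{e:Kbound}. With probability at least $1-\delta$, this bounds $\|K(1+\eta\zeta)\|_{\C^m}$ on $\mathbb D$ by a constant independent of $\eta$. On that event, $\log|F|<C_\delta$ on $\mathbb D$.

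Suppose both events occur and $F$ has no zero in $\mathbb D$. Then $C_\delta-\log|F|$ is a positive harmonic function which is at most $C_\delta+\log2$ at the centre. Harnack's inequality gives $|F(i)|\ge c_\delta$, with $c_\delta>0$ independent of $\eta$. On the other hand, \eqref{e:rankone} and the Lipschitz property show that this has probability tending to zero.

Hence, with probability at least $1-2\delta-o(1)$, the function $F$ has a zero $\zeta\in\mathbb D$. Then $z=(1+\eta\zeta)^2$ is an eigenvalue of $-\Delta+V^\eta_\omega$ with $\Im z>0$ and $|z-1|\lesssim A\eta$. Since $\delta$ is arbitrary, the theorem follows. \qed

\end{document}
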